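\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\title{Overcounting of interior operators:\\ The capacity of a bag of gold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hilbert space of dimension $n=e^S$ holds roughly $\exp(n\epsilon^2)$ states with overlaps below $\epsilon$, and this count underlies the overcounting resolution of the bags of gold paradox. We determine the corresponding count for local operators. We ask that bounded linear operators reproduce all $(2k+1)$-point functions of $m$ independent interior cells to accuracy $\epsilon$, on a subspace of $e^{S_0}$ microstates. For $m\geq 2k^2/\epsilon^2$ we prove that the least entropy which allows this is $\log(e^{S_0}+\log m)+(k+1)\log(k/\epsilon)+O(k\log\log(k/\epsilon))$. Doubly exponentially many cells are therefore possible, and their operators can be the time translates of one cell under one Hamiltonian. On the other hand, in any quantum system with more cells than states, the errors for fixed $k\geq2$ are at least of order $e^{-S/(k+1)}$, which is far larger than $e^{-S/2}$. At fixed accuracy the description fails at about $S/\log S$ excitations.
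\end{abstract}

\section{Introduction}

The microstates of a black hole with horizon area $A$ are expected to span a Hilbert space of dimension
\begin{equation}
n=e^S,\qquad S=\frac{A}{4G_N}.
\end{equation}
Effective field theory (EFT) in the interior suggests far more. A late slice of the interior is very long. It can be divided into a huge number of distant cells, and each cell can be excited independently of the others. This conflict is the bags of gold paradox \cite{Wheeler,Marolf}.

Chakravarty \cite{JC} proposed that the excited states are only approximately orthogonal. He estimated that the number of unit vectors with overlaps at most $\epsilon$ can be as large as
\begin{equation}
m\approx n\,e^{n\epsilon^2/2}. \label{old}
\end{equation}
The constant in the exponent is heuristic, but the doubly exponential growth is correct. For $m\geq\epsilon^{-2}$, the least dimension that holds $m$ such vectors lies between constant multiples of $\epsilon^{-2}\log m/\log(1/\epsilon)$ and $\epsilon^{-2}\log m$ \cite{Alon}.

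A list of vectors is not yet a field theory. We must also be able to excite one cell while others are already excited, and to ask whether a given cell is excited. In quantum mechanics each of these operations is a fixed linear operator. This leads to the question of this paper: how long can the interior be if its correlators, and not only its overlaps, are to come out right?

We will consider $m$ cells and all correlators with at most $2k+1$ insertions. These include the matrix element of one probe between two states with $k$ excitations. We require accuracy $\epsilon$ on a subspace of $e^{S_0}$ microstates. Our result is that the least entropy needed is
\begin{equation}
S_{\min}=\log\big(e^{S_0}+\log m\big)+(k+1)\log\frac{k}{\epsilon}+O\Big(k\log\log\frac{k}{\epsilon}\Big). \label{main}
\end{equation}
For fixed $k$ and a single microstate, \eqref{old} is replaced by
\begin{equation}
\log m\sim n\,\epsilon^{\,k+1}, \label{new}
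\end{equation}
up to a factor of $\log(1/\epsilon)$. The scaling in \eqref{old} is the case $k=1$.

As an example take $\epsilon=e^{-S/4}$, as in \cite{JC}. Up to powers of $S$, three-point functions allow $\log m\sim e^{S/2}$ and five-point functions allow $\log m\sim e^{S/4}$. Seven-point functions allow only $\log m=O(S)$, and nine-point functions force $m\ll e^S$.

Let us place this result among earlier ones. Small overlaps have been computed from the gravitational path integral \cite{PSSY,BLMS}. Non-isometric codes preserve the overlaps of all states of subexponential complexity, but they reconstruct operators in a state-specific way \cite{AEHPV,ABBCC}. The closest work on linear operators is that of Chao, Reichardt, Sutherland and Vidick \cite{CRSV}. They fit $e^{c\epsilon^2S}$ qubits into dimension $e^S$ with commutators of norm $O(\epsilon)$. They also fit $m$ qubits that commute pairwise on one state into fewer than $m^2$ dimensions. These ideas were applied to gravity in \cite{CCJZ,FCCCS,CCJK}, and \cite{CCJZ} poses the problem of imitating EFT correlators in a smaller Hilbert space. In the constructions of \cite{CRSV}, $m$ is at most a power of $n$. Ours has $m$ exponential in $n$, controls all correlators of a given order, and comes with a matching bound. We know of no earlier form of \eqref{main} or \eqref{new} for $k\geq2$.

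Several of our tools are borrowed. The construction adapts hashing, as used in Bloom filters \cite{Bloom,Carter} and quantum fingerprints \cite{BCWW}. The bound uses the square-root measurement \cite{BK}, following the approach of Lin and de Wolf \cite{LdW} to random access codes \cite{Nayak}. It also uses the tensor power argument of Welch \cite{Welch} and Alon \cite{Alon}.

\subsection*{Overview of results}

In \S\ref{setup} we formulate the problem and state the result precisely. In \S\ref{construction} we construct the operators by winding the interior around many small rings. In \S\ref{converse} we prove that no quantum system does substantially better. In \S\ref{properties} we derive the consequences for the size of nonperturbative corrections, for state dependence, and for the number of excitations. Three technical estimates are proved in the appendices. Logarithms are natural, and $c,C$ denote positive absolute constants whose values may change between formulas.

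\section{The bags of gold paradox for interior operators}
\label{setup}

\subsection{The dilute gas on the nice slice}

The excitations of \cite{JC} sit far apart on a nice slice and are treated as independent. We model this by $m$ cells, labelled $j=1,\dots,m$. Each cell has a Hilbert space $\h=\C^{q+1}$ with $q\geq1$, spanned by an unexcited state $\ket0$ and excited states $\ket1,\dots,\ket q$. For a thermal mode, the cell should include both the mode and its partner, and $\ket0$ is their entangled state.

If $A$ is an operator on $\h$, we write $A_j$ for its copy in cell $j$. The EFT correlators are
\begin{equation}
\big\langle A^1_{j_1}\cdots A^K_{j_K}\big\rangle_{\rm EFT}
=\bra0^{\otimes m}A^1_{j_1}\cdots A^K_{j_K}\ket0^{\otimes m}.
\end{equation}
The cells may repeat and may appear in any order. Two operators will be of special use:
\begin{equation}
X=\ket0\bra1+\ket1\bra0,\qquad Z=1-2\ket1\bra1 .
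\end{equation}
The first creates an excitation and the second detects it.

\subsection{What does it mean to reproduce the dilute gas?}

Let $\mathcal H$ be a Hilbert space of dimension $n$. An isometry $V:\C^{n_0}\to\mathcal H$ selects a code subspace of $n_0=e^{S_0}$ microstates. To every cell $j$ and every $A$ with $\|A\|\leq1$ we assign an operator $\hat A_j$ on $\mathcal H$. We require $\|\hat A_j\|\leq1$, and that the assignment respects adjoints. We call these data a \emph{realization of order $k$ and accuracy $\epsilon$} if
\begin{equation}
\Big\|V^\dagger\hat A^1_{j_1}\cdots\hat A^K_{j_K}V-\big\langle A^1_{j_1}\cdots A^K_{j_K}\big\rangle_{\rm EFT}\,\mathbf 1\Big\|\leq\epsilon \label{def}
\end{equation}
for all $K\leq2k+1$ and all choices of cells and operators. Let $n_*$ be the least dimension of a realization.

For $n_0=1$ the operators may be tailored to one microstate, as the mirror operators of \cite{PR} are. For $n_0>1$ the same operators must serve a whole subspace. In neither case may they depend on which cells are excited.

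The full Hilbert space of the theory need not be finite dimensional. Suppose that a subspace contains all states obtained from the code subspace by at most $k$ insertions. Every cut of a product in \eqref{def} has at most $k$ operators on one of its sides, so compressing the operators to this subspace leaves \eqref{def} unchanged. Hence $n$ can be the dimension of an energy window containing these states. For an eternal black hole, $S=\log n$ counts both sides.

\subsection{The capacity of the interior}

Define
\begin{equation}
\lambda=\log\frac k\epsilon,\qquad N=n_0+\log m,\qquad N'=n_0+\frac{\log m}{\log(1/\epsilon)} .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For all $m,k,q,n_0\geq1$ and $0<\epsilon\leq1$,}
\begin{equation}
n_*\leq\Big(\frac{Cqk}{\epsilon}\Big)^{k+1}N. \label{upper}
\end{equation}
\emph{This is achieved by a realization in which each map $A\mapsto\hat A_j$ is an exact unital representation of the cell algebra, and $\hat A_j=e^{iHj}\hat A_0e^{-iHj}$ for a Hamiltonian with $HV=0$. Conversely, if $\epsilon\leq1/32$ and $m\geq2k^2/\epsilon^2$, then}
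\begin{align}
n_*&\geq\frac{c}{(16k)^{k-1}}\,\frac{N'}{\epsilon^{k+1}}, \label{lower1}\\
n_*&\geq\Big(\frac{c\,k}{\epsilon\lambda^2}\Big)^{k+1}N. \label{lower2}
\end{align}

\medskip
For fixed $q$, the bounds \eqref{upper} and \eqref{lower2} give \eqref{main}. For fixed $k$ and $q$, the bounds \eqref{upper} and \eqref{lower1} agree up to a factor of order $\log(1/\epsilon)$. They agree up to a constant when $\log m\leq n_0$.

\section{The resolution: Winding the interior around small rings}
\label{construction}

The idea is to keep a Fock space of at most $k$ particles on a ring with about $M\sim k^2/\epsilon$ resolvable positions. The long interior is wound around the ring, so that each cell becomes a wave packet. A correlator goes wrong only when two of its cells land close together. We use a direct sum of rings, wound at different rates, so that each pair of cells lands close together on only a few of them.

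\subsection{The operators of a wave packet}

Take the one-particle space $\C^{2M-1}\otimes\C^q$, and let $F$ be its bosonic Fock space truncated at $k$ particles. For a unitary $u$ on $\C^{2M-1}$, let $\Gamma(u)$ be its action on $F$.

Let $\phi\in\C^{2M-1}$ be a unit vector. We identify the states having at most one particle in $\phi\otimes\C^q$ with $\h$. No particle corresponds to $\ket0$, and a particle in the state $\phi\otimes\ket\mu$ corresponds to $\ket\mu$. Then $F$ contains the subspace
\begin{equation}
F_\phi=\h\otimes\big\{\text{states of at most $k-1$ particles in }\phi^\perp\otimes\C^q\big\}.
\end{equation}
We add one spare copy of $\h$ and work in $F\otimes\h$, with vacuum $\Omega=\ket{\rm vac}\otimes\ket0$. We define $A[\phi]$ by two rules:
\begin{itemize}
\item On $F_\phi\otimes\h$, it acts as $A$ on the factor $\h$ inside $F_\phi$.
\item On $F_\phi^\perp\otimes\h$, it acts as $A$ on the spare copy.
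\end{itemize}
The map $A\mapsto A[\phi]$ is a unital representation that respects adjoints, and
\begin{equation}
\Gamma(u)A[\phi]\Gamma(u)^\dagger=A[u\phi]. \label{cov}
\end{equation}

\subsubsection*{Orthogonal wave packets give exact correlators}

Suppose that the distinct cells in a correlator are assigned orthonormal vectors $e_a$. Let $\mathcal J\subset F$ be the span of the states with at most one particle in each $e_a\otimes\C^q$ and none elsewhere. It is a copy of the space of EFT states of these cells with at most $k$ excitations.

For a given $a$, split $\mathcal J$ into two sectors. In the first, at most $k-1$ of the other cells are excited, and $A[e_a]$ acts exactly as $A_a$. In the second, $k$ of the other cells are excited, cell $a$ is empty, and $A[e_a]$ acts on the spare copy. In particular $A[e_a]$ preserves $\mathcal J\otimes\h$.

Pad the correlator with identities so that it has $2k+1$ insertions. Each of the first $k$ operators acting on the ket meets a state with at most $k-1$ excitations. It therefore acts as in the EFT and leaves the spare copy in $\ket0$. The same holds for the $k$ operators acting on the bra. The middle operator does not mix the two sectors, and neither does $A_a$. In the first sector they agree, and in the second both have the matrix elements of $\bra0A\ket0\mathbf 1$. So the correlator in the state $\Omega$ is exactly the EFT one.

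\subsubsection*{Overlapping wave packets give small errors}

Now let the distinct cells of the correlator be assigned unit vectors $\phi_a$ with real overlaps. Let $a(t)$ be the cell of the $t$-th operator. In Appendix \ref{appA} we prove, for $K\leq2k+1$ and $\|A^t\|\leq1$, that
\begin{equation}
\Big|\bra\Omega A^1[\phi_{a(1)}]\cdots A^K[\phi_{a(K)}]\ket\Omega-\langle\cdots\rangle_{\rm EFT}\Big|\leq7\sum_{t=1}^K\Delta_{a(t)}, \label{pert}
\end{equation}
where $\Delta_a=\sum_{b\neq a}|\langle\phi_a|\phi_b\rangle|$. The bound is linear in the overlaps, which allows us to average it over rings.

\subsection{Placing the cells on the rings}

Label a basis of $\C^{2M-1}$ by integer momenta $|r|<M$. The wave packet at position $x\in\mathbb R/\mathbb Z$ is
\begin{equation}
\phi(x)=\sum_{|r|<M}\frac{\sqrt{M-|r|}}{M}\,e^{2\pi irx}\ket r .
\end{equation}
The overlap $\langle\phi(x)|\phi(y)\rangle=\kappa(y-x)$ is a normalized Fej\'er kernel:
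\begin{equation}
\kappa(x)=\Big|\frac1M\sum_{r=0}^{M-1}e^{2\pi irx}\Big|^2\in[0,1],\qquad\int_0^1\kappa(x)\,dx=\frac1M .
\end{equation}
We choose
\begin{equation}
M=\Big\lceil\frac{56(2k+1)^2}{\epsilon}\Big\rceil,\qquad L=4M\lceil n_0+\log2m\rceil, \label{ML}
\end{equation}
and take $L$ rings with velocities $\alpha_1,\dots,\alpha_L$. The Hilbert space and the operators are
\begin{equation}
\mathcal H=\C^L\otimes F\otimes\h,\qquad\hat A_j=\sum_{s=1}^L\ket s\bra s\otimes A[\phi(j\alpha_s)] .
\end{equation}
On ring $s$, let $H$ be the free Hamiltonian in which a particle of momentum $r$ has energy $2\pi\alpha_sr$. By \eqref{cov}, $\hat A_j=e^{iHj}\hat A_0e^{-iHj}$. As in \cite{JC}, time translation moves an excitation along the slice.

The code subspace is given by $V=V_0\otimes\Omega$, where $V_0:\C^{n_0}\to\C^L$ is an isometry. Clearly $HV=0$. For an integer $t$, let $D_t$ be the diagonal $L\times L$ matrix with entries $\kappa(t\alpha_s)$, so that $D_{-t}=D_t$. In Appendix \ref{appB} we show that the $\alpha_s$ and $V_0$ can be chosen with
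\begin{equation}
\|V_0^\dagger D_tV_0\|\leq\frac8M\qquad\text{for all }1\leq t<m. \label{spread}
\end{equation}
Thus no state of the code subspace is concentrated on the rings where a given pair of cells collides.

The operator inside the norm in \eqref{def} is $V_0^\dagger EV_0$, where $E$ is diagonal and $E_{ss}$ is the error on ring $s$. By \eqref{pert}, the matrix $|E|$ is at most $7$ times a sum of fewer than $(2k+1)^2$ of the matrices $D_t$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\|V_0^\dagger EV_0\|\leq\|V_0^\dagger|E|V_0\|\leq\frac{56(2k+1)^2}{M}\leq\epsilon .
\end{equation}
So we have a realization of order $k$ and accuracy $\epsilon$.

\subsection{The dimension of the Hilbert space}

Since $M\leq Ck^2/\epsilon$, we have
\begin{equation}
n=L(q+1)\binom{q(2M-1)+k}{k}\leq\frac{Cqk^2}{\epsilon}\,N\,\Big(\frac{e(2qM+k)}{k}\Big)^k\leq\Big(\frac{Cqk}{\epsilon}\Big)^{k+1}N.
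\end{equation}
The last step uses $k\leq2^k$. This proves \eqref{upper}. The positions of the particles account for $k$ powers of $1/\epsilon$, and the number of rings accounts for the last one.

\section{How many interior cells can we possibly have?}
\label{converse}

We now take an arbitrary realization with $\epsilon\leq1/32$ and $m\geq2k^2/\epsilon^2$. We will use only the Hermitian contractions $\hat X_j$ and $\hat Z_j$. The argument has two parts. First, the detectors force the state to carry a readable record of where the excitations are. Second, states with the same record must still leave room for one more excitation in any of the remaining cells.

\subsection{A family of excited states}

Choose integers $p\geq0$, $\ell\geq1$ and $g\geq4$ such that
\begin{equation}
2(p+1)+\ell\leq2k+1,\qquad pg\leq m/2. \label{constraints}
\end{equation}
Take disjoint sets of cells $I_1,\dots,I_p$, each of size $g$. Let $I_0$ be the set of remaining cells, whose size is $m_0\geq m/2\geq\epsilon^{-2}$. A \emph{label} $a=(a_1,\dots,a_p)$ picks one cell $a_r$ from each $I_r$. For $i\in I_0$ define
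\begin{equation}
T_{a,i}=\hat X_{a_1}\cdots\hat X_{a_p}\hat X_iV,\qquad\rho_a=\frac{1}{m_0n_0}\sum_{i\in I_0}T_{a,i}T_{a,i}^\dagger .
\end{equation}
Each $T_{a,i}$ is a contraction. By \eqref{def},
\begin{equation}
\|T_{a,i}^\dagger T_{a,j}-\delta_{ij}\mathbf 1\|\leq\epsilon,\qquad1-\epsilon\leq\Tr\rho_a\leq1. \label{gram}
\end{equation}

Let $d(a,a')$ be the number of entries in which two labels differ. We call the labels \emph{near} if $d(a,a')\leq\delta p$, where
\begin{equation}
\delta=\frac{2\epsilon g}{\ell}.
\end{equation}
The number of labels near a given one is
\begin{equation}
v=\sum_{0\leq j\leq\delta p}\binom pj(g-1)^j\leq2^pg^{\delta p}. \label{ball}
\end{equation}

\subsection{One measurement locates most of the excitations}

We claim that there are operators $0\leq\Pi_a\leq1$ with
\begin{equation}
\frac1{g^p}\sum_a\Tr(\rho_a\Pi_a)\geq\frac12,\qquad\sum_a\Tr\Pi_a\leq vn. \label{record}
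\end{equation}
For $p=0$ there is one label and $\Pi=1$ works, so let $p\geq1$.

Put $\sigma=g^{-p}\sum_a\rho_a$. The square-root measurement consists of the operators
\begin{equation}
\Lambda_a=g^{-p}\sigma^{-1/2}\rho_a\sigma^{-1/2},
\end{equation}
with inverses taken on the support of $\sigma$. They sum to the projector onto that support. The weight for preparing $a$ and finding $a'$ is $\mu(a,a')=g^{-p}\Tr(\rho_a\Lambda_{a'})$. The total weight is $\Tr\sigma\in[1-\epsilon,1]$.

Let $B=(b_1,\dots,b_\ell)$ be a list of cells in $I_1\cup\dots\cup I_p$, with repetitions allowed. Let $Y_B$ be the Hermitian part of $\hat Z_{b_1}\cdots\hat Z_{b_\ell}$, so that $\|Y_B\|\leq1$. In the EFT this product of detectors has the definite value
\begin{equation}
\chi_B(a)=(-1)^{\#\{t\,:\,b_t\in\{a_1,\dots,a_p\}\}} .
\end{equation}
The corresponding correlator has $2(p+1)+\ell$ insertions. Writing $\sigma_B=g^{-p}\sum_a\chi_B(a)\rho_a$, we conclude from \eqref{def} that
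\begin{equation}
\Tr(Y_B\sigma_B)\geq1-\epsilon. \label{probe}
\end{equation}
We apply the Cauchy--Schwarz inequality to $\sigma^{1/4}Y_B\sigma^{1/4}$ and $\sigma^{-1/4}\sigma_B\sigma^{-1/4}$:
\begin{equation}
\big[\Tr(Y_B\sigma_B)\big]^2\leq\Tr\big(Y_B\sigma^{1/2}Y_B\sigma^{1/2}\big)\,\Tr\big(\sigma_B\sigma^{-1/2}\sigma_B\sigma^{-1/2}\big).
\end{equation}
The first factor is at most $\Tr(Y_B^2\sigma)\leq1$. The second equals $\sum_{a,a'}\mu(a,a')\chi_B(a)\chi_B(a')$.

Now average over independent uniform choices of $b_1,\dots,b_\ell$. Exactly $2d(a,a')$ of the $pg$ cells belong to one label and not to the other. Therefore
\begin{equation}
1-2\epsilon\leq\sum_{a,a'}\mu(a,a')\Big(1-\frac{4\,d(a,a')}{pg}\Big)^\ell. \label{avg}
\end{equation}
The quantity in parentheses lies in $[0,1]$ because $g\geq4$. For labels that are not near, its $\ell$-th power is at most $e^{-8\epsilon}\leq1-6\epsilon$. If $\mu_{\rm far}$ is the total weight of such pairs, \eqref{avg} gives $1-2\epsilon\leq1-6\epsilon\mu_{\rm far}$, so $\mu_{\rm far}\leq1/3$. The near pairs thus have weight at least $1-\epsilon-1/3\geq1/2$. The operators
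\begin{equation}
\Pi_a=\sum_{a'\text{ near }a}\Lambda_{a'}
\end{equation}
satisfy \eqref{record}.

\subsection{The room needed by the last excitation}

We now show that a typical $\Pi_a$ must have a large trace. From \eqref{gram} and $m_0\geq\epsilon^{-2}$,
\begin{equation}
\Tr\rho_a^2=\frac{1}{m_0^2n_0^2}\sum_{i,j}\|T_{a,i}^\dagger T_{a,j}\|_{\rm HS}^2\leq\frac1{n_0}\Big(\frac1{m_0}+\epsilon^2\Big)\leq\frac{2\epsilon^2}{n_0}. \label{purity}
\end{equation}
Apply the Cauchy--Schwarz inequality to the first relation in \eqref{record}, and use $\Pi_a^2\leq\Pi_a$. This gives
\begin{equation}
\frac14\leq\frac{2\epsilon^2}{n_0}\cdot\frac{vn}{g^p}. \label{n0bound}
\end{equation}

To obtain the dependence on $m$, restrict the code subspace to a single state and repeat the steps leading to \eqref{record}. The $T_{a,i}$ are now vectors with overlaps at most $\epsilon$. Since $\Tr(\rho_a\Pi_a)\leq1$, at least a third of the labels have $\Tr(\rho_a\Pi_a)\geq1/4$. In Appendix \ref{appC} we show that each such label has
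\begin{equation}
\Tr\Pi_a\geq\frac{c\log m_0}{\epsilon^2\log(1/\epsilon)}. \label{room}
\end{equation}
We sum this over labels, use $\log m_0\geq\frac12\log m$, and combine the result with \eqref{n0bound}. We find
\begin{equation}
n\geq c\,\frac{g^p}{v}\,\frac{N'}{\epsilon^2}. \label{master}
\end{equation}
For $p=0$ this reads $n\geq cN'/\epsilon^2$.

\subsection{Choosing the number of probes}

\subsubsection*{One probe}

If $\epsilon>1/(16k)$, then \eqref{lower1} follows from the case $p=0$. Otherwise take
\begin{equation}
\ell=1,\qquad p=k-1,\qquad g=\Big\lfloor\frac1{4k\epsilon}\Big\rfloor\geq4 .
\end{equation}
The constraints \eqref{constraints} hold. Also $\delta p<1/2$, so $v=1$. Since $g\geq1/(16k\epsilon)$, the bound \eqref{master} gives \eqref{lower1}.

\subsubsection*{Many probes}

For large $k$ it pays to trade a few excitations for detectors. Note that $\lambda\geq\log32>3$, and take
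\begin{equation}
\ell=2\lfloor k/\lambda\rfloor+1,\qquad p=k-1-\lfloor k/\lambda\rfloor,\qquad g=\Big\lfloor\frac{k}{2\epsilon\lambda^2}\Big\rfloor .
\end{equation}
Then $p\geq0$, $2(p+1)+\ell=2k+1$ and $pg\leq k^2/\epsilon\leq m/2$. We claim that
\begin{equation}
n\geq c\,\Big(\frac{e^\lambda}{8e\lambda^2}\Big)^p\frac{N'}{\epsilon^2}. \label{many}
\end{equation}
If $g<4$, the quantity in parentheses is less than one, and \eqref{many} follows from the case $p=0$. If $g\geq4$, then $e^\lambda/(4\lambda^2)\leq g\leq e^\lambda$. Moreover $\ell\geq k/\lambda$ implies $\delta\leq1/\lambda$, so \eqref{ball} gives $v\leq(2e)^p$. Then \eqref{many} follows from \eqref{master}.

Finally we use $k-1-k/\lambda\leq p\leq k$, $N'\geq N/\lambda$, and $\epsilon^{-2}=e^{2\lambda}/k^2\geq e^{2\lambda-k}$. These turn \eqref{many} into
\begin{equation}
n\geq c\,\frac{e^{(k+1)\lambda}}{(8e^3\lambda^2)^k}\,\frac N\lambda ,
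\end{equation}
which implies \eqref{lower2}. This completes the proof of the theorem.

\section{General properties of overcounted interiors}
\label{properties}

In this section $q$ is fixed, and we ask what can be done in dimension at most $n=e^S$.

\subsection*{Corrections are larger than $e^{-S/2}$}

Fix $k$. A realization of accuracy $\epsilon$ is also a realization of any worse accuracy. We may therefore apply \eqref{lower1} at an accuracy equal to a small multiple of $(n_0/n)^{1/(k+1)}$. We find constants $c_k,C_k>0$ such that
\begin{equation}
m\geq C_k\,e^{2(S-S_0)/(k+1)}\quad\Longrightarrow\quad\epsilon\geq c_k\,e^{-(S-S_0)/(k+1)}. \label{floor}
\end{equation}
For $k\geq2$ and large $S$, the condition on $m$ holds whenever there are more cells than states. Five-point functions then have errors at least of order $e^{-S/3}$, seven-point functions at least of order $e^{-S/4}$, and so on.

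This is not an effect of a few exceptional correlators. The proof of \eqref{n0bound} needs only the lower bound on $\Tr\sigma$, the average of \eqref{probe} over $B$, and the average of \eqref{purity} over $a$. So \eqref{floor} also holds for the largest of the root mean square errors in these three families of correlators.

Overlaps alone would not show this. All states with at most $k$ excitations fit into dimension $O(k\epsilon^{-2}\log m)$ as nearly orthogonal vectors. It is the existence of one bounded detector per cell that raises the cost from $\epsilon^{-2}$ to $\epsilon^{-(k+1)}$. The scale $e^{-S/2}$, familiar from overlaps \cite{JC,PSSY} and commutators \cite{KL}, therefore cannot govern all local correlators of a long interior.

\subsection*{Length and state independence draw on the same budget}

Write $n_0=e^{\eta_0S}$, $\log m=e^{\eta S}$ and $\epsilon=e^{-\gamma S}$, with $\eta_0\geq0$ and $\eta,\gamma>0$. For fixed $k$ and large $S$, a realization exists if
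\begin{equation}
\max(\eta_0,\eta)+(k+1)\gamma<1,
\end{equation}
and does not exist if the left side exceeds one.

It is the maximum of $\eta_0$ and $\eta$ that appears, and not their sum. Operators that serve $n_0$ microstates can describe up to $e^{n_0}$ cells at no further cost, and throughout this range \eqref{upper} attains the accuracy in \eqref{floor} up to a constant. At fixed $k$ and $\epsilon$, the code subspace can even contain a fixed fraction of all states while $m$ is doubly exponential in $S$. This complements the relation between code size and state dependence found in \cite{HP} for reconstruction from a boundary subregion.

\subsection*{The number of excitations}

Fix $\epsilon\leq1/32$. Let $\Sigma=S-\log(n_0+\log m)$ be large, and suppose that $m\geq\Sigma^2$. The right side of \eqref{main} is $\log N+(1+o(1))k\log k$. Hence the largest order that can be realized is
\begin{equation}
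k_{\max}=(1+o(1))\,\frac{\Sigma}{\log\Sigma}.
\end{equation}
When $\log N=o(S)$, this is $(1+o(1))S/\log S$. Ghosh and Raju \cite{GR} argued from the breakdown of perturbation theory that locality fails in correlators with many insertions. The threshold found here makes no use of the interactions, and it is attained.

\section{Discussion and conclusions}

The overcounting resolution of the bags of gold paradox extends from states to local operators. A doubly exponentially long interior can carry exact cell algebras, related by time translation, whose correlators agree with the EFT. The price is a factor of about $k/\epsilon$ in dimension for each excitation, and no quantum system can avoid it.

The two halves of the theorem have different scope. The lower bounds apply to any finite quantum description, including a holographic CFT in a finite energy window. They assume only that distant cells factorize to the stated accuracy and are represented by operators of norm at most one. They do not constrain state-specific reconstructions \cite{AEHPV}, or prescriptions that use operators of large norm. The construction is kinematic. Its Hamiltonian is free, and we have not shown that a holographic CFT attains the capacity. It also controls correlators on the code subspace only, and not commutators on all of $\mathcal H$.

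Three gaps remain in the count. When $\log m\gg n_0$, our bounds at fixed $k$ differ by a factor of up to $\log(1/\epsilon)$; at $k=1$ this is the same factor that separates the bounds for nearly orthogonal vectors. At large $k$ we have not determined the term of order $k\log\log(k/\epsilon)$ in \eqref{main}. Finally, the cost of an even number of insertions is only bracketed by the neighbouring odd numbers.

\appendix

\section{Correlators of overlapping wave packets}
\label{appA}

We prove \eqref{pert}. Only cells that appear in the correlator are included. If some $\Delta_a\geq1$ there is nothing to prove, since the left side is at most $2$. Assume therefore that all $\Delta_a<1$.

The Gram matrix of the $\phi_a$ is $G=1+R$. Here $R$ is real and symmetric, and its column $a$ has $\ell_1$ norm $\Delta_a$. So $R$ has norm less than one on both $\ell_1$ and $\ell_2$, and $G$ is positive definite. The vectors $e_a=\sum_b\phi_b(G^{-1/2})_{ba}$ are orthonormal, and $\phi_a=\sum_be_b(G^{1/2})_{ba}$. We have
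\begin{equation}
G^{1/2}-1=\sum_{t\geq1}\binom{1/2}{t}R^t,\qquad\sum_{t\geq1}\Big|\binom{1/2}{t}\Big|=1 .
\end{equation}
Thus column $a$ of $G^{1/2}-1$ has $\ell_1$ norm at most $\Delta_a$. Since $(G^{1/2})_{aa}>0$, we can write
\begin{equation}
\phi_a=\cos\theta\,e_a+\sin\theta\sum_{b\neq a}c_be_b,\qquad\sin\theta\sum_b|c_b|\leq\Delta_a ,
\end{equation}
with $0\leq\theta<\pi/2$ and real $c_b$ satisfying $\sum_bc_b^2=1$. If $\theta=0$, the estimate \eqref{onestep} below is trivial.

Let $J_b=\ket{e_b}\bra{e_a}-\ket{e_a}\bra{e_b}$ and $u=\exp(\theta\sum_bc_bJ_b)$, so that $ue_a=\phi_a$. Define $\mathcal J$ from the $e_a$ as in \S\ref{construction}, and take $\xi\in\mathcal J\otimes\h$. This state has at most two particles in the modes $a$ and $b$. The second quantization of $J_b$ therefore maps it to a vector of norm at most $2\|\xi\|$. Using $\theta\leq\frac\pi2\sin\theta$,
\begin{equation}
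\|(\Gamma(u)^{\pm1}-1)\xi\|\leq2\theta\sum_b|c_b|\,\|\xi\|\leq\pi\Delta_a\|\xi\| .
\end{equation}
By \eqref{cov},
\begin{equation}
A[\phi_a]-A[e_a]=\Gamma(u)A[e_a]\big(\Gamma(u)^{-1}-1\big)+\big(\Gamma(u)-1\big)A[e_a].
\end{equation}
Since $A[e_a]$ is a contraction that preserves $\mathcal J\otimes\h$, it follows that
\begin{equation}
\|(A[\phi_a]-A[e_a])\xi\|\leq2\pi\Delta_a\|\xi\|. \label{onestep}
\end{equation}

Now replace $\phi$ by $e$ in the correlator one operator at a time, starting from the right. At each step the operator being replaced acts on a vector of norm at most one in $\mathcal J\otimes\h$, so \eqref{onestep} applies. The final correlator is exactly the EFT one. Since $2\pi<7$, this proves \eqref{pert}.

\section{Choice of the velocities and of the code subspace}
\label{appB}

We prove \eqref{spread}. Choose the $\alpha_s$ independently and uniformly in $[0,1]$. For each integer $t\neq0$, the numbers $\kappa(t\alpha_s)$ are independent, lie in $[0,1]$, and have mean $1/M$. By the Chernoff bound and \eqref{ML},
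\begin{equation}
\Pr\big[\Tr D_t\geq2L/M\big]\leq e^{-L/3M}\leq(2m)^{-4/3}.
\end{equation}
We can therefore fix velocities for which $\Tr D_t\leq2L/M$ for all $1\leq t<m$.

Let $W$ be an $L\times n_0$ matrix of independent real standard Gaussians, with least singular value $s_{\min}(W)$. We use two standard estimates (\cite[Propositions 10.1 and 10.3]{HMT} and \cite[Theorem II.13]{DS}). For a fixed diagonal matrix $0\leq D\leq1$ and $y>0$, each of the inequalities
\begin{equation}
\|D^{1/2}W\|\leq\sqrt{\Tr D}+\sqrt{n_0}+y,\qquad s_{\min}(W)\geq\sqrt L-\sqrt{n_0}-y
\end{equation}
fails with probability at most $e^{-y^2/2}$.

Take $y^2=2\log2m$. With probability at least $1/2$, the second inequality holds and the first holds for all of $D_1,\dots,D_{m-1}$. By \eqref{ML},
\begin{equation}
(\sqrt{n_0}+y)^2\leq3(n_0+\log2m)\leq L/M,
\end{equation}
and $M\geq100$. Hence the isometry $V_0=W(W^TW)^{-1/2}$ satisfies
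\begin{equation}
\|V_0^\dagger D_tV_0\|\leq\frac{\|D_t^{1/2}W\|^2}{s_{\min}(W)^2}\leq\frac{(\sqrt2+1)^2L/M}{(0.9)^2L}\leq\frac8M .
\end{equation}

\section{Nearly orthogonal vectors cannot concentrate}
\label{appC}

We prove \eqref{room}. Let $\psi_1,\dots,\psi_{m_0}$ have norms at most one and overlaps at most $\epsilon\leq1/32$ in absolute value, with $m_0\geq\epsilon^{-2}$. Let $\rho=m_0^{-1}\sum_i\ket{\psi_i}\bra{\psi_i}$, and suppose that $0\leq\Pi\leq1$ and $\Tr(\rho\Pi)\geq1/4$.

Let $P$ be the spectral projector of $\Pi$ for the interval $[1/8,1]$, and let $r$ be its rank. Then $r\leq8\Tr\Pi$. Also $\Pi\leq P+1/8$, so $\Tr(\rho P)\geq1/8$. Define
\begin{equation}
t=\Big\lfloor\frac{\log m_0}{2\log(1/\epsilon)}\Big\rfloor\geq1,\qquad\rho^{(t)}=\frac1{m_0}\sum_i\big(\ket{\psi_i}\bra{\psi_i}\big)^{\otimes t}.
\end{equation}
Then $\Tr[(\rho^{(t)})^2]\leq m_0^{-1}+\epsilon^{2t}\leq2\epsilon^{2t}$.

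Let $Q$ project onto the $t$-th symmetric power of the range of $P$. By convexity,
\begin{equation}
\Tr(\rho^{(t)}Q)=\frac1{m_0}\sum_i\|P\psi_i\|^{2t}\geq8^{-t}.
\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{equation}
64^{-t}\leq2\epsilon^{2t}\binom{r+t-1}{t}\leq2\epsilon^{2t}\Big(\frac{e(r+t)}{t}\Big)^t .
\end{equation}
Taking the $t$-th root, $1+r/t\geq1/(128e\epsilon^2)$. The right side exceeds $2$, so $r\geq t/(256e\epsilon^2)$. Since $t\geq\log m_0/(4\log(1/\epsilon))$ and $\Tr\Pi\geq r/8$, we obtain \eqref{room}.

\end{document}
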